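\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf\normalsize Two Reciprocity Identities for Filtration\\
and Seismic Acoustics in Elastic Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\sect}[1]{\refstepcounter{section}
  \begin{center}\textbf{\S\thesection. #1}\end{center}}
\newcommand{\sub}[1]{\medskip\textbf{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle\small

\noindent\textbf{Abstract.} Small motions of a periodic elastic skeleton
filled with a viscous compressible fluid are considered. Meirmanov showed
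that, as the pore size tends to zero, they are governed by the equations of
Biot, of Lam\'e, of Darcy or of viscoelasticity, according to the behaviour
of six parameters. We give a shorter proof for the same range of parameters.
After a Laplace transform in time, ordinary weak convergence gives all the
balance laws. One matrix and one vector remain unknown, and each is found
from a reciprocity identity with a stationary cell problem. Two-scale
convergence is not used. A few points of the original statements need
correction, and we show why.

\normalsize

\begin{center}\textbf{Introduction}\end{center}

An elastic body whose pores contain a fluid behaves, on scales much larger
than the pores, like a homogeneous medium. At the scale of the pores its
small motions obey the Lam\'e equations in the skeleton and the compressible
Stokes equations in the fluid. These contain six dimensionless parameters:
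inertia, two viscosities, the stiffness of the fluid and two elastic moduli.
They may be large or small compared with the pore size $\e$, and the problem
is to find the homogeneous medium in each case.

For a rigid skeleton the answer is Darcy's law, proved by L.~Tartar
\cite[Appendix]{SP}. For an elastic one, R.~Burridge and J.~Keller \cite{BK}
obtained Biot's equations and the equations of viscoelasticity by formal
expansions. Proofs for particular scalings are due to G.~Nguetseng \cite{N}
and to A.~Mikeli\'c and his coauthors \cite{GM,CFGM}. A.~Meirmanov \cite{M}
let all six parameters vary together with $\e$. His Theorems 2.1--2.4 are our
subject. The treatments of this range of parameters that we know, \cite{M}
and the book \cite{Mb}, rest on two-scale convergence. So does the general
theory of I.~Kamotski and V.~Smyshlyaev \cite{KS}, which concerns
coefficients of the fixed form $a^{(1)}+\e^2a^{(0)}$.

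The two-scale method first determines the microscopic fields and then
averages them. We find the averages directly. The weak limit of the equations
lacks only the mean shear stress and the mean displacement of the fluid
relative to the skeleton. To find either one, we test the equations with a
cell solution, test the cell problem with the displacement, and subtract. The
products of oscillating factors cancel (Lemmas \ref{hooke} and \ref{darcy}).

This removes most of the apparatus of \cite{M}. No two-scale compactness
theorem is needed. One elastic cell problem replaces the four used there for
Biot's equations, and also the two evolution problems used for
viscoelasticity. The three Darcy laws are cases of one formula. The pressures
are not renormalized, because a weighted mean of them vanishes identically.
The extension theorem of \cite{ACDP} is replaced by a short construction,
which also gives the uniform Korn inequality. The results we quote are
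classical ones on fixed domains.

The individual devices are old. Oscillating test functions are Tartar's
\cite{MT}, and the Laplace transform was applied to such mixtures by
E.~Sanchez-Palencia \cite{SP}. That the coupling coefficients can be read off
from the elasticity of the empty skeleton is familiar in mechanics \cite{BW}.
Extension by means of local rigid motions follows \cite{OSY}; see also
\cite{GJN,G}. Our contribution is to arrange them so that two identities
cover every regime, including the incompressible and inviscid limits.

The theorems are numbered as in the arXiv version of \cite{M}. They differ
from it in some constant factors and in three further points. Strong
convergence requires $F(0)=0$ when inertia disappears. The viscoelastic law
has two more instantaneous terms. A connectedness hypothesis that is tacit in
\cite{M} is stated. In \S\ref{rem} we show that these changes are necessary,
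and give the result without that hypothesis.

\sect{The microscopic model}

\textbf{1.1. Equations.} Let $\Omega=(0,1)^3$, $\Omega_T=\Omega\times(0,T)$,
and let $1/\e$ be an integer. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the
norm and product of $L^2(\Omega)$, and $D$ for the symmetric gradient. Let
$\chi^\e$ be the indicator of the pores and
$\rho^\e=\rho_f\chi^\e+\rho_s(1-\chi^\e)$, with constants $\rho_f,\rho_s>0$.
The displacement $w^\e$ satisfies
\begin{equation}\label{model}
\begin{gathered}
\alpha_\tau\rho^\e w^\e_{tt}=\dv\sigma^\e+\rho^\e F,\\
\sigma^\e=\alpha_\mu\chi^\e Dw^\e_t+\alpha_\lambda(1-\chi^\e)Dw^\e
 -(q^\e+\pi^\e)I,\\
p^\e=-\alpha_p\chi^\e\dv w^\e,\quad
\pi^\e=-\alpha_\eta(1-\chi^\e)\dv w^\e,\quad
q^\e=p^\e+\frac{\alpha_\nu}{\alpha_p}p^\e_t,
\end{gathered}
\end{equation}
with $w^\e=0$ on $\partial\Omega$ and $w^\e=w^\e_t=0$ at $t=0$. The six
parameters $\alpha$ are positive and depend on $\e$. We assume
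$F,F_t\in L^2(\Omega_T)$ and put
\[
[F]=\|F(0)\|+\int_0^T\|F_t\|\,dt\le C\|F\|_{H^1(0,T;L^2(\Omega))}.
\]
Throughout, $\e$ is small and $C$ is independent of $\e$ and $F$. To
\emph{rescale by $\theta$} is to replace $w^\e$ by $\theta w^\e$ and every
$\alpha$ by $\alpha/\theta$. This preserves \eqref{model}, the stress and the
pressures.

\sub{1.2. Geometry.} Let $E_s,E_f\subset\R^3$ be nonempty
$\mathbb Z^3$-periodic open sets, lying on the two sides of a common
Lipschitz boundary. We assume that $E_s$ is connected and that
$E_s\cap(0,1)^3$ is a connected Lipschitz domain. Let $Y_s,Y_f$ be their
images in the torus $Y=\R^3/\mathbb Z^3$, and $\chi$ the indicator of $Y_f$.
For a function $g$ on $Y$ we write
\[
g^\e(x)=g(x/\e),\qquad \av g_Z=\int_Zg\,dy,\qquad \av g=\av g_Y .
\]
We set $m=\av\chi$ and $\hat\rho=m\rho_f+(1-m)\rho_s$. The pores are
\emph{isolated} if $\overline{E_f}$ does not meet the boundary of the unit
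cube. In Theorems \ref{T2} and \ref{T3} we take $Y_f$ to be connected as a
subset of the torus; for other $Y_f$ see 8.3.

\sub{1.3. Generalized solutions.} Functions of time are extended by zero to
$t<0$, and evolution equations are understood in distributions on
$\Omega\times(-\infty,T)$. This encodes the initial conditions. A
generalized solution is a solution $w^\e\in L^2(0,T;H^1_0(\Omega))$ of
\eqref{model} in this sense. Define
\begin{align*}
\mathcal E[w](t)={}&\alpha_\tau(\rho^\e w_t,w_t)
 +\alpha_\lambda\|(1-\chi^\e)Dw\|^2+\alpha_\eta\|(1-\chi^\e)\dv w\|^2\\
&+\alpha_p\|\chi^\e\dv w\|^2
 +2\int_0^t\bigl(\alpha_\mu\|\chi^\e Dw_t\|^2
 +\alpha_\nu\|\chi^\e\dv w_t\|^2\bigr).
\end{align*}

\begin{lemma}
There is a unique generalized solution, and
\begin{gather}
\mathcal E[w^\e](t)=2(\rho^\e F,w^\e)(t)-2\int_0^t(\rho^\e F_t,w^\e),
 \label{en1}\\
\alpha_\tau\,\mathcal E[w^\e_t](t)\le C[F]^2.\label{en2}
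\end{gather}
\end{lemma}

\begin{proof}
Let $w$ be a Galerkin approximation. Then
$\alpha_\tau\|w_{tt}(0)\|\le C\|F(0)\|$. Testing the differentiated equation
with $w_{tt}$ shows that $M^2=\alpha_\tau\max_t\mathcal E[w_t]$ satisfies
$M^2\le C[F]^2+C[F]M$. This is \eqref{en2}. For fixed $\e$ it bounds the
approximations in $H^1(0,T;H^1_0)\cap H^2(0,T;L^2)$, and a weak limit is a
solution. Testing with $w^\e_t$ gives \eqref{en1}. The difference of two
generalized solutions, integrated twice in time, admits the same test, so it
vanishes.
\end{proof}

\sect{Statement of the main results}

\begin{assumption}\label{ass}
The following limits exist in $[0,\infty]$ as $\e\to0$:
\begin{gather*}
(\alpha_\tau,\alpha_\mu,\alpha_\nu,\alpha_\lambda,\alpha_p,\alpha_\eta)
 \to(\tau_0,\mu_0,\nu_0,\lambda_0,p_*,\eta_0),\qquad
 \alpha_\mu/\e^2\to\mu_1,\\
\frac{\e^2}{\alpha_\mu}(\alpha_\lambda,\alpha_p,\alpha_\eta)
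 \to(\lambda_1,p_1,\eta_1),\qquad
\frac1{\alpha_\lambda}(\alpha_p,\alpha_\eta)\to(p_2,\eta_2).
\end{gather*}
Moreover $\tau_0,\mu_0,\nu_0$ are finite, and $\lambda_0$, $p_*$,
$\tau_0+\mu_1$ are positive.
\end{assumption}

Some statements use the further condition
\begin{equation}\label{pot}
\lambda_0=\infty,\qquad p_2>0,\qquad F(t)\text{ is a gradient for every }t.
\end{equation}

\begin{theorem}\label{T1}
In all cases
\begin{equation}\label{estw}
\max_t\bigl(\|w^\e\|+\sqrt{\alpha_\mu}\|\nabla w^\e\|
 +\|(1-\chi^\e)\nabla w^\e\|\bigr)\le C[F].
\end{equation}
\textbf{(I)} If $\lambda_0<\infty$, then
\begin{equation}\label{estp}
\|p^\e\|_{L^2(\Omega_T)}+\|q^\e\|_{L^2(\Omega_T)}
 +\|\pi^\e\|_{L^2(\Omega_T)}\le C[F].
\end{equation}
\textbf{(II)} If $\lambda_0=\mu_1=\infty$ and $0<\lambda_1<\infty$, then
\eqref{estw} and \eqref{estp} hold after rescaling by $\alpha_\mu/\e^2$.

\noindent\textbf{(III)} Let $\lambda_0=\infty$. If $p_*<\infty$, then $p^\e$
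and $q^\e$ are bounded as in \eqref{estp}. If \eqref{pot} holds, then so does
all of \eqref{estp}, and
\begin{equation}\label{estl}
\max_t\alpha_\lambda\bigl(\|(1-\chi^\e)\nabla w^\e\|
 +\|\chi^\e\dv w^\e\|\bigr)\le C[F].
\end{equation}
\end{theorem}

As in \cite[\S5.1]{M}, limits are taken along a subsequence, which can be
extracted from any sequence $\e\to0$. We denote by $w,w^f,p,q,\pi$ the weak
limits in $L^2(\Omega_T)$ of $w^\e,\chi^\e w^\e,p^\e,q^\e,\pi^\e$, and put
$v=w^f_t$. The function $u^\e$ is the extension of $w^\e$ from the skeleton
given by Lemma \ref{ext}. A star between functions is convolution in time,
and $1/\infty=0$. If $\eta_0=0$, then $\pi=0$ and $\pi/\eta_0$ stands for the
weak limit of $\pi^\e/\alpha_\eta$.

\begin{theorem}\label{T2}
Let $\lambda_0<\infty$ and $\mu_0=0$. Then $u^\e\rightharpoonup u$ in
$L^2(0,T;H^1(\Omega))$. The convergence is strong in $L^2(\Omega_T)$ if
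$\tau_0>0$ or $F(0)=0$. The limits satisfy
\begin{gather}
\begin{aligned}
&\tau_0\bigl(\rho_fv_t+\rho_s(1-m)u_{tt}\bigr)+\nabla(q+\pi)-\hat\rho F\\
&\qquad=\dv\bigl(\lambda_0\A^s_0Du+B^s_0\dv u+B^s_1q\bigr),
\end{aligned}\label{B1}\\
\pi/\eta_0+C^s_0:Du+a^s_0\dv u+a^s_1q=0,\label{B2}\\
p/p_*+\pi/\eta_0+\dv w^f=(m-1)\dv u,\label{B3}\\
q=p+\nu_0p_*^{-1}p_t,\label{B4}
\end{gather}
with $u=0$ and $v\cdot n=0$ on $\partial\Omega$, and
$\tau_0u=\tau_0u_t=0$ at $t=0$. The constant coefficients are given by
\eqref{coef}, and the tensor $\A^s_0$ is symmetric and positive definite.

\noindent\textbf{(I)} If $\mu_1=\infty$ or the pores are isolated, then $w=u$
and $w^f=mu$. In particular the inertial term in \eqref{B1} is
$\tau_0\hat\rho u_{tt}$.

\noindent\textbf{(II)} If $\mu_1<\infty$, then, with $f=\rho_fF-\nabla q/m$
and the matrices \eqref{perm},
\begin{equation}\label{D}
v=\begin{cases}
mu_t+B_1*(f-\tau_0\rho_fu_{tt}),&\tau_0>0,\ \mu_1>0,\\
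mu_t+B_2f,&\tau_0=0,\\
B_3u_t+(\tau_0\rho_f)^{-1}(mI-B_3)\int_0^tf,&\mu_1=0.
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $\lambda_0=\infty$.

\noindent\textbf{(I)} Let $\mu_1<\infty$, and assume $p_*<\infty$ or
\eqref{pot}. Then $u^\e\to0$ in $L^2(0,T;H^1(\Omega))$. The limits $v,p,q$
satisfy \eqref{D} with $u=0$, equation \eqref{B4}, and
\[
p_t/p_*+\dv v=0,\qquad v\cdot n=0\ \text{ on }\partial\Omega.
\]
\textbf{(II)} Let $\mu_1<\infty$ and assume \eqref{pot}. Then
$\alpha_\lambda u^\e\rightharpoonup u$ in $L^2(0,T;H^1(\Omega))$, strongly in
$L^2(\Omega_T)$ if $F(0)=0$, and $u=0$ on $\partial\Omega$. With $q$ from
\textup{(I)}, the limits $u,\pi$ satisfy \eqref{B1} and \eqref{B2}, where
$(\tau_0,\lambda_0,\eta_0)$ is replaced by $(0,1,\eta_2)$.

\noindent\textbf{(III)} Let $\mu_1=\infty$, $0<\lambda_1<\infty$ and
$p_1,\eta_1>0$. After rescaling by $\alpha_\mu/\e^2$, Theorem \ref{T2} holds
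with $\tau_0=\nu_0=0$, $\mu_1=1$ and with $(\lambda_1,p_1,\eta_1)$ in place of
$(\lambda_0,p_*,\eta_0)$. In particular $q=p$.

\noindent\textbf{(IV)} Let $\mu_1=\lambda_1=\infty$. The same rescaling
reduces the problem to \textup{(I)} and \textup{(II)}, with $\tau_0=\nu_0=0$,
$\mu_1=1$ and with $p_1$ in place of $p_*$ in hypotheses and conclusions.
\end{theorem}

\begin{theorem}\label{T4}
Let $\lambda_0<\infty$ and $\mu_0>0$. Then $w=0$ on $\partial\Omega$,
$\tau_0w=\tau_0w_t=0$ at $t=0$, equation \eqref{B4} holds, and
\begin{gather}
\begin{aligned}
\tau_0\hat\rho w_{tt}+\nabla(q+\pi)-\hat\rho F
=\dv\bigl(&\A_2Dw_t+\A_3Dw+\A_4*Dw\\
&+B_6\dv w_t+B_4\dv w+B_5*\dv w\bigr),
\end{aligned}\label{V1}\\
\frac\pi{\eta_0}+(1-m)\dv w=-\frac p{p_*}-m\dv w=C_1:Dw+C_2*Dw.\label{V2}
\end{gather}
The last convolution includes the contraction of matrices. The kernels
$\A_4,B_5,C_2$ are entire functions of $t$, and the other coefficients are
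constant. If $E_f$ is connected, $\A_2$ is symmetric and positive definite.
If the pores are isolated, $\A_2=0$ and $\A_3$ is symmetric and positive
definite. Finally, $B_6=0$ if $\eta_0<\infty$ and either the pores are
isolated, or $\nu_0=0$ and $p_*<\infty$.
\end{theorem}

\sect{Preliminaries}

\textbf{3.1. Classical facts.} Let $U$ be a fixed Lipschitz open set, bounded
in $\R^3$ or contained in $Y$. Besides the theorems on traces and on compact
embedding, we use the following; see \cite[Ch.~I]{OSY} and
\cite[Chs.~II, III]{Ga}.
\begin{itemize}
\item[(K)] Korn's inequality $\|\phi-r\|_{H^1(U)}\le C\|D\phi\|_{L^2(U)}$
holds, where $r$ is the $L^2$ projection of $\phi$ on the kernel of $D$. On a
connected open subset of $\R^3$ this kernel consists of the infinitesimal
rigid motions. One may drop $r$ if $U$ is connected and $\phi$ vanishes on a
fixed open subset. For $\phi\in H^1(\R^3)$ one has
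$\int|\nabla\phi|^2\le2\int|D\phi|^2$.
\item[(E)] Reflection in boundary charts gives a bounded linear extension
operator on $H^1(U)$. With periodic charts it gives one from $H^1(E_s)$ to
$H^1(\R^3)$, which enlarges supports by a bounded distance.
\item[(B)] If $U$ is connected, the divergence maps $H^1_0(U)$ onto the
functions of mean zero in $L^2(U)$. By duality, a functional on $H^1_0(U)$
that vanishes on solenoidal fields is the gradient of an $L^2$ function, and
$\|P\|_{L^2}\le C\|\nabla P\|_{H^{-1}}$ for $P$ of mean zero.
\end{itemize}
We note one consequence of (K). If $E$ is a connected periodic open set,
$\xi$ a symmetric matrix and $\Phi\in H^1(Y)$, then
\begin{equation}\label{rigid}
\xi+D\Phi=0\ \text{ in }E\quad\Longrightarrow\quad\xi=0.
\end{equation}
Indeed $\xi y+\Phi(y)=Wy+c$ in $E$ with $W$ skew, and periodicity gives
$\xi=W$.

\sub{3.2. Oscillating test functions.} If $g\in L^2(Y)$, then
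$\|g^\e\|=\|g\|_{L^2(Y)}$ and $g^\e\rightharpoonup\av g$ in $L^2(\Omega)$.

\begin{lemma}\label{osc}
Let $\Sigma\in L^2(Y)$ and $\sigma^\e\in L^2(\Omega)$ be symmetric matrix
fields, and let $\Phi\in H^1(Y)$. The following limits hold in
$\mathcal D'(\Omega)$.

\textup{(a)} If $\dv\Sigma=0$ and $u^\e\rightharpoonup u$ in $H^1(\Omega)$,
then $\Sigma^\e:Du^\e\to\av\Sigma:Du$.

\textup{(b)} If $\dv\sigma^\e$ is bounded in $L^2(\Omega)$ and $\sigma^\e$ is
bounded in $L^2(\{\Phi^\e\ne0\})$, then $\sigma^\e:(D\Phi)^\e\to0$.
\end{lemma}

\begin{proof}
The first product is $\dv(\Sigma^\e u^\e)$, and $u^\e\to u$ in $L^2$. The
second is $\e\dv(\sigma^\e\Phi^\e)-\e\Phi^\e\cdot\dv\sigma^\e$.
\end{proof}

\sub{3.3. Extension from the skeleton.}

\begin{lemma}\label{ext}
There is a linear map $w\mapsto u$ from $H^1_0(\Omega)$ to $H^1(\R^3)$ such
that $u=w$ in the skeleton, $u=0$ at distance greater than $C\e$ from
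$\Omega$, and
\begin{equation}\label{exte}
\|u\|_{H^1(\R^3)}\le C\|(1-\chi^\e)Dw\|,\qquad \|w-u\|\le C\e\|Dw\|.
\end{equation}
In particular, weak limits of such extensions lie in $H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
Extend $w$ by zero and pass to the variable $y=x/\e$. Put $Q_j=j+(0,1)^3$,
$d_j=\|Dw\|_{L^2(Q_j\cap E_s)}$ and $d^2=\sum d_j^2$. By (K) there are rigid
motions $r_j$, zero for cubes outside $\Omega/\e$, with
$\|w-r_j\|_{H^1(Q_j\cap E_s)}\le Cd_j$.

Since $E_s$ is open, periodic and connected, it contains a small ball centred
inside each face of each cube, and we choose these balls periodically. A
rigid motion is determined by its values on a disc. Taking traces on the disc
that the ball cuts from a common face of $Q_j$ and $Q_l$, we get
$\|r_j-r_l\|_{H^1(Q_j)}\le C(d_j+d_l)$. Cubes with a common edge or vertex
are compared in at most three such steps.

Let $\zeta_j=\zeta(\cdot-j)$ be a smooth partition of unity with $\zeta$
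supported in $(-1,2)^3$, and set $r=\sum\zeta_lr_l$. From
$r-r_j=\sum\zeta_l(r_l-r_j)$ we obtain
$\sum_j\|r-r_j\|^2_{H^1(Q_j)}\le Cd^2$. Hence
\[
\|Dr\|_{L^2(\R^3)}+\|w-r\|_{H^1(E_s)}\le Cd.
\]
Let $u$ be $r$ plus the extension (E) of $(w-r)|_{E_s}$. Then
$\|Du\|_{L^2(\R^3)}\le Cd$. This inequality is invariant under dilation, and
the inequalities of Korn and Friedrichs give the first bound in \eqref{exte}.
The second follows from (K) in each cube, since $w-u=0$ in $Q_j\cap E_s$.
\end{proof}

\sect{Proof of Theorem \ref{T1}}\label{apriori}

\textbf{4.1. Displacements.} Put $N^2=\max_t\mathcal E[w^\e]$. Integration in
time and Lemma \ref{ext} give
\begin{equation}\label{N}
\sqrt{\alpha_\tau}\|w^\e\|+\sqrt{\alpha_\mu}\|\chi^\e Dw^\e\|
+\sqrt{\alpha_\lambda}\|u^\e\|_{H^1}+\sqrt{\alpha_p}\|\chi^\e\dv w^\e\|
\le CN.
\end{equation}
By \eqref{exte} we also have
$\|w^\e\|\le C\|u^\e\|_{H^1}+C\e\|\chi^\e Dw^\e\|$. Thus $\|w^\e\|\le CN$
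whether $\tau_0>0$ or $\mu_1>0$. Now \eqref{en1} gives $N\le C[F]$, and
\eqref{estw} follows from \eqref{N} and Korn's inequality in $H^1_0(\Omega)$.

Assume \eqref{pot}. For $\varphi\in H^1(\Omega)$ of mean zero,
\[
(\rho^\e\nabla\varphi,w^\e)=-\rho_f(\varphi,\dv w^\e)
 +(\rho_s-\rho_f)\bigl((1-\chi^\e)\nabla\varphi,u^\e\bigr).
\]
By \eqref{N} and $p_2>0$, this is at most
$C\|\nabla\varphi\|N/\sqrt{\alpha_\lambda}$ in modulus. Both $F$ and $F_t$
are gradients, so \eqref{en1} gives $N\le C[F]/\sqrt{\alpha_\lambda}$. This
proves \eqref{estl}, and also
\begin{equation}\label{potu}
\alpha_\lambda\|u^\e\|_{H^1}\le C[F],\qquad \max_t\|w^\e\|\to0.
\end{equation}

\sub{4.2. Pressures.} The energy gives
$\|q^\e-p^\e\|_{L^2(\Omega_T)}\le\sqrt{\alpha_\nu}N$ and
$\|p^\e\|\le\sqrt{\alpha_p}N$. This bounds $p^\e$ and $q^\e$ when
$p_*<\infty$.

Suppose that $\lambda_0<\infty$ or that \eqref{pot} holds. Then
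$\alpha_\lambda\|(1-\chi^\e)Dw^\e\|\le C[F]$. The viscous stress is bounded
in $L^2(\Omega_T)$ by $CN$, and $\alpha_\tau\|w^\e_{tt}\|\le C[F]$ by
\eqref{en2}. Hence \eqref{model} bounds $\nabla(p^\e+\pi^\e)$ in
$L^2(0,T;H^{-1})$. By (B),
\[
p^\e+\pi^\e=P_0+c(t),\qquad \|P_0\|_{L^2(\Omega_T)}\le C[F].
\]
The weight $\omega=\chi^\e/\alpha_p+(1-\chi^\e)/\alpha_\eta$ satisfies
\[
\int_\Omega\omega\,(p^\e+\pi^\e)=-\int_\Omega\dv w^\e=0,\qquad
\int_\Omega\omega\ge\min(m,1-m)\max\omega .
\]
Therefore $|c(t)|\le C\|P_0(t)\|$. Since $p^\e\pi^\e=0$, we obtain
\eqref{estp}. This proves (I) and (III). We have not used $p_*>0$, so (II) is
(I) for the rescaled problem.\qed

\sub{4.3. Compactness in time.} The strong convergence in Theorems \ref{T2}
and \ref{T3} follows from the same estimates. If $\tau_0>0$, then \eqref{en2}
and Lemma \ref{ext} bound $u^\e_t$ in $L^\infty(0,T;H^1)$. If $F(0)=0$, then
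$w^\e-w^\e(\cdot-\delta)$ is the solution with force
$F_\delta=F-F(\cdot-\delta)$, and $[F_\delta]\to0$ as $\delta\to0$. By 4.1,
\[
\max_t\|u^\e(t)-u^\e(t-\delta)\|_{H^1}\le C[F_\delta],
\]
and under \eqref{pot} the same holds for $\alpha_\lambda u^\e$. In each case
the Arzel\`a--Ascoli theorem gives compactness in $C([0,T];L^2(\Omega))$.

\sect{Proof of Theorem \ref{T2}}\label{main}

Let $\lambda_0<\infty$. In 5.1 and 5.3 we allow $\mu_0>0$, for use in
\S\ref{visc}.

\sub{5.1. Laplace transform and balance laws.} Put $F(t)=F(T)$ for $t>T$. The
constants of \S\ref{apriori} grow at most polynomially with the length of the
time interval. We may therefore take all weak limits in $L^2$ on
$(0,\infty)$ with weight $e^{-t}$. Among them we include
\[
G=\lim\,(1-\chi^\e)Dw^\e .
\]
For each $s\ge1$ the Laplace transform at $s$ is bounded on this weighted
space, so it preserves weak convergence. A relation between transforms that
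holds for all large $s$ can be inverted, by the uniqueness theorem. \emph{We
fix $s$ and denote transforms by the same letters as the originals.}

System \eqref{model} becomes
\begin{equation}\label{L}
\begin{gathered}
s^2\alpha_\tau\rho^\e w^\e=\dv\sigma^\e+\rho^\e F,\qquad
\sigma^\e=S^\e-P^\e I,\\
S^\e=a_\e Dw^\e,\qquad P^\e=q^\e+\pi^\e=-k_\e\dv w^\e .
\end{gathered}
\end{equation}
Here $(a_\e,k_\e)$ equals $(\alpha_\lambda,\alpha_\eta)$ in the skeleton and
$(s\alpha_\mu,\alpha_p+s\alpha_\nu)$ in the pores. By \S\ref{apriori}, $u^\e$
is bounded in $H^1$, and
\[
w^\e,\quad\dv w^\e,\quad\sqrt{\alpha_\mu}\,\nabla w^\e,\quad
S^\e,\quad P^\e,\quad\dv\sigma^\e
\]
are bounded in $L^2$. Since $u^\e\to u$ in $L^2$, we have
$(1-\chi^\e)w^\e\rightharpoonup(1-m)u$. Let $S$ be the weak limit of $S^\e$.
Then
\begin{gather}
w=w^f+(1-m)u,\qquad S=\lambda_0G+s\mu_0(Dw-G),\label{M0}\\
\tau_0s^2\bigl(\rho_fw^f+\rho_s(1-m)u\bigr)+\nabla(q+\pi)-\hat\rho F=\dv S,
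 \label{M1}\\
\frac\pi{\eta_0}+\tr G=0,\qquad \frac p{p_*}+\dv w-\tr G=0,\qquad
q=\Bigl(1+\frac{s\nu_0}{p_*}\Bigr)p.\label{M2}
\end{gather}
By Lemma \ref{ext}, $u\in H^1_0(\Omega)$. The identity
$(\dv w^\e,\varphi)+(w^\e,\nabla\varphi)=0$ for $\varphi\in H^1(\Omega)$
passes to the limit, so $w\cdot n=w^f\cdot n=0$ on $\partial\Omega$. If
$\mu_1=\infty$, then \eqref{exte} gives
$\|w^\e-u^\e\|\le C\e/\sqrt{\alpha_\mu}\to0$, so $w=u$ and $w^f=mu$.

It remains to find $S$ and, when $\mu_1<\infty$, the vector $w-u$.

\sub{5.2. The pore pressure.} If $\mu_0=0$, then $\chi^\e S^\e\to0$ in $L^2$.

\begin{lemma}\label{press}
If $\mu_0=0$ and $g\in L^2(Y)$, then $q^\e g^\e\to\av{\chi g}\,q/m$ in
$\mathcal D'(\Omega)$.
\end{lemma}

\begin{proof}
This is true for constant $g$, so let $\av{\chi g}=0$. By (B),
$\chi g=\dv\Phi$ with $\Phi\in H^1_0(Y_f)$. Then
$q^\e g^\e=(\chi^\e S^\e-\sigma^\e):(D\Phi)^\e\to0$ by Lemma \ref{osc}(b).
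\end{proof}

\sub{5.3. The first identity: Hooke's law.} Let $Z=Y_s$ if $\mu_0=0$, and
$Z=Y$ if $\mu_0>0$. On $Z$ let $(a,k)$ be the limit of $(a_\e,k_\e)$, so that
$0<a<\infty$ and $0\le k\le\infty$. Let $Z_\infty$ be the part of $Z$ where
$k=\infty$. For a symmetric matrix $\xi$, let $\Phi=\Phi_\xi$ minimize
\begin{equation}\label{cell}
\av{a|\xi+D\Phi|^2+k(\dv\Phi)^2}_Z
\quad\text{over }\Phi\in H^1(Y),\ \ \dv\Phi=0\text{ in }Z_\infty,
\end{equation}
where $\infty\cdot0=0$. By (K) and (E) the admissible fields $D\Phi|_Z$ form
a closed subspace of $L^2(Z)$. So a minimizer exists, and $D\Phi|_Z$ is
unique and linear in $\xi$.

Put $R=-k\dv\Phi$ on $Z\setminus Z_\infty$. On $Z_\infty$ let $R$ be the
Lagrange multiplier of the constraint, with mean zero if $Z_\infty=Y$. It
exists and is unique, because the divergence maps $H^1(Y)$ onto the functions
of mean zero. The Euler equation says that
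\begin{equation}\label{Sigma}
\Sigma=1_Z\bigl(a(\xi+D\Phi)-RI\bigr)\quad\text{satisfies}\quad
\dv\Sigma=0\ \text{ in }Y.
\end{equation}
Define a tensor $\A$ and symmetric matrices $B_0,C_0$ by
\[
\A\xi=\av{a(\xi+D\Phi)}_Z,\qquad B_0:\xi=-\av R_Z,\qquad
C_0:\xi=\av{\dv\Phi}_Z .
\]
Note that $C_0=0$ if $Z=Y$. Testing \eqref{Sigma} with $\Phi_{\xi'}$ gives
\[
\A\xi:\xi'=\av{a(\xi+D\Phi_\xi):(\xi'+D\Phi_{\xi'})
 +k\dv\Phi_\xi\dv\Phi_{\xi'}}_Z .
\]
Thus $\A$ is symmetric, and $\A\xi:\xi$ is the minimum in \eqref{cell}. By
\eqref{rigid}, $\A$ is positive definite.

\begin{lemma}\label{hooke}
$S=\A Du+B_0\dv u+C_0\,q/m$.
\end{lemma}

\begin{proof}
If $\mu_0>0$, then $w^\e\rightharpoonup u$ in $H^1$, and in this proof we
take $u^\e=w^\e$. So in both cases $u^\e=w^\e$ where $x/\e\in Z$. By Lemma
\ref{osc},
\[
\Delta_\e:=\Sigma^\e:Du^\e-\sigma^\e:(D\Phi)^\e-S^\e:\xi
\ \longrightarrow\ \av\Sigma:Du-S:\xi
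\]
in distributions. We now compute $\Delta_\e$ pointwise, omitting the argument
$x/\e$ of periodic functions. Where $x/\e\in Z$,
\[
\Delta_\e=(a-a_\e)(\xi+D\Phi):Du^\e+\bigl(P^\e\dv\Phi-R\dv u^\e\bigr).
\]
The last bracket equals $(k_\e^{-1}-k^{-1})RP^\e$ if $0<k\le\infty$, and
$-k_\e\dv u^\e\dv\Phi$ if $k=0$. Hence this part of $\Delta_\e$ tends to zero
in $L^1$. There is another part only if $\mu_0=0$. It lies in the pores and
equals
\[
-\chi^\e S^\e:(\xi+D\Phi)+q^\e\dv\Phi .
\]
By Lemma \ref{press} it tends to $\av{\chi\dv\Phi}\,q/m=-(C_0:\xi)\,q/m$.
Compare the two limits, using $\av\Sigma=\A\xi+(B_0:\xi)I$ and the symmetry
of $\A$.
\end{proof}

\sub{5.4. The second identity: Darcy's law.} Let $\mu_1<\infty$. Let $V$ be
the space of solenoidal fields in $H^1_0(Y_f)$, extended by zero. Let $H$ be
its closure in $L^2(Y)$ and $\mathcal P$ the orthogonal projection on $H$. By
(K), the form $\av{D\Psi:D\Psi'}$ on $V$ defines a positive definite
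self-adjoint operator $\mathcal A$ in $H$, the Stokes operator. For
$b\in\R^3$ put
\[
\Psi_b=(\tau_0\rho_fs^2+\mu_1s\mathcal A)^{-1}\mathcal Pb,\qquad
Kb=\av{\Psi_b}.
\]
The matrix $K$ is symmetric, since $Kb\cdot b'=\av{\Psi_b\cdot\mathcal Pb'}$.

\begin{lemma}\label{darcy}
$w-u=K(f-\tau_0\rho_fs^2u)$, where $f=\rho_fF-\nabla q/m$.
\end{lemma}

\begin{proof}
The field $z^\e=w^\e-u^\e$ vanishes in the skeleton, and $z^\e$, $\dv z^\e$,
$\sqrt{\alpha_\mu}Dz^\e$ are bounded in $L^2$. Fix $h\in C_0^\infty(\Omega)$
and set
\[
J_\e(\Psi)=\int_\Omega h\bigl(\tau_0\rho_fs^2\,z^\e\cdot\Psi^\e
 +\mu_1s\,\e Dz^\e:(D\Psi)^\e\bigr).
\]
For $\Psi\in V$, testing \eqref{L} with $h\Psi^\e$ gives
\begin{multline*}
\int_\Omega h\Bigl(\alpha_\tau\rho_fs^2w^\e\cdot\Psi^\e
 +\frac{s\alpha_\mu}\e Dw^\e:(D\Psi)^\e\Bigr)\\
=\int_\Omega\Psi^\e\cdot\bigl(\rho_fhF+q^\e\nabla h-S^\e\nabla h\bigr).
\end{multline*}
Substitute $w^\e=u^\e+z^\e$ on the left. We have $\alpha_\mu/\e\to0$ and
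\[
|\alpha_\mu/\e-\mu_1\e|\,\|Dz^\e\|
\le C\,\frac{|\alpha_\mu/\e^2-\mu_1|}{(\alpha_\mu/\e^2)^{1/2}}\to0,
\]
also when $\mu_1=0$. With Lemma \ref{press} on the right, we obtain
\begin{equation}\label{J}
J_\e(\Psi)\to\bigl(\av\Psi\cdot(f-\tau_0\rho_fs^2u),\,h\bigr),
\end{equation}
the pairing being that of distributions. If $\mu_1>0$, then $\Psi_b\in V$. If
$\mu_1=0$, then $|J_\e(\Psi)|\le C\|\Psi\|_{L^2(Y)}$, so \eqref{J} extends to
$H$. In either case it holds for $\Psi_b$.

By (B) there is $R_b\in L^2(Y_f)$ such that
\[
\av{\tau_0\rho_fs^2\Psi_b\cdot\phi+\mu_1sD\Psi_b:D\phi-R_b\dv\phi}
=\av{b\cdot\phi},\qquad\phi\in H^1_0(Y_f),
\]
where terms with the factor $\mu_1$ are absent if $\mu_1=0$. The choice
$\phi(y)=\sum_{j\in\mathbb Z^3}(hz^\e)(\e(y+j))$ gives
\[
J_\e(\Psi_b)=\int_\Omega h\,b\cdot z^\e
+\e\int_\Omega\bigl(R_b^\e\dv(hz^\e)
 -\mu_1s(D\Psi_b)^\e:(z^\e\otimes\nabla h)\bigr).
\]
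The last integral is bounded. Hence $J_\e(\Psi_b)\to(b\cdot(w-u),h)$, and
comparison with \eqref{J} proves the lemma.
\end{proof}

\sub{5.5. Homogenized equations.} Let $\mu_0=0$. Problem \eqref{cell} then
does not depend on $s$. Moreover $G=S/\lambda_0$ and
$\tr\A\xi=\lambda_0((1-m)\tr\xi+C_0:\xi)$. Insert Lemma \ref{hooke} in
\eqref{M0}--\eqref{M2} and invert the transform. This gives
\eqref{B1}--\eqref{B4} with
\begin{equation}\label{coef}
\begin{gathered}
\A^s_0=\A/\lambda_0,\qquad B^s_0=B_0,\qquad B^s_1=C_0/m,\qquad C^s_0=C_0,\\
a^s_0=1-m+\frac{\tr B_0}{\lambda_0},\qquad
a^s_1=\frac{\tr C_0}{m\lambda_0}.
\end{gathered}
\end{equation}
The boundary conditions and the case $\mu_1=\infty$ were settled in 5.1, and
strong convergence in 4.3. If $\tau_0>0$, then \eqref{en2} bounds
$(1-\chi^\e)w^\e$ in $H^2(0,T;L^2)$, so its limit $(1-m)u$ has zero initial
data.

Let $\mu_1<\infty$. Since $w^f=mu+(w-u)$, Lemma \ref{darcy} says that
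$v=msu+sK(f-\tau_0\rho_fs^2u)$, where
$sKb=\av{(\tau_0\rho_fs+\mu_1\mathcal A)^{-1}\mathcal Pb}$. This is the
transform of \eqref{D}, with
\begin{equation}\label{perm}
\begin{gathered}
B_1(t)b=\frac1{\tau_0\rho_f}
 \av{e^{-t\mu_1\mathcal A/(\tau_0\rho_f)}\mathcal Pb},\\
B_2b=\mu_1^{-1}\av{\mathcal A^{-1}\mathcal Pb},\qquad
(mI-B_3)b=\av{\mathcal Pb}.
\end{gathered}
\end{equation}
If the pores are isolated, every $\Psi\in V$ vanishes near the boundary of
the unit cube, so $\av{b\cdot\Psi}=\int\nabla(b\cdot y)\cdot\Psi\,dy=0$. Thus
$\mathcal Pb=0$ and $w=u$.\qed

\sect{Proof of Theorem \ref{T3}}

\textbf{I.} By \eqref{N}, $\|u^\e\|_{H^1}\le CN/\sqrt{\alpha_\lambda}\to0$.
Hence $u=0$, $G=0$ and $w=w^f$. By Theorem \ref{T1}, $p^\e$ and $q^\e$ are
bounded. The last two relations in \eqref{M2} and the condition $w\cdot n=0$
follow as before. The test functions in Lemmas \ref{press} and \ref{darcy}
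vanish in the skeleton, so these lemmas need no bound on the stress there.
They give \eqref{D} with $u=0$.

\textbf{II.} By \eqref{potu} the inertial term in \eqref{L} tends to zero.
Rescale by $\alpha_\lambda$. This leaves $\sigma^\e$, $S^\e$ and $P^\e$
unchanged. They are bounded in $L^2$ together with $\dv\sigma^\e$, and
$\chi^\e S^\e\to0$. The moduli of the skeleton now tend to $(1,\eta_2)$, and
the new extensions are bounded in $H^1$ by \eqref{potu}. The proof of Lemma
\ref{hooke} uses nothing else, so \eqref{B1} and \eqref{B2} follow as in 5.5.
The boundary condition comes from Lemma \ref{ext}, and strong convergence
from 4.3.

\textbf{III, IV.} Rescaling by $\alpha_\mu/\e^2\to\infty$ turns
$(\tau_0,\mu_0,\nu_0,\mu_1,\lambda_0,p_*,\eta_0)$ into
$(0,0,0,1,\lambda_1,p_1,\eta_1)$ and preserves $p_2,\eta_2$. Apply Theorem
\ref{T2} if $\lambda_1<\infty$, and parts I and II if $\lambda_1=\infty$.\qed

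\sect{Proof of Theorem \ref{T4}}\label{visc}

Now $Z=Y$, and $w=u$ because $\mu_1=\infty$. The boundary and initial
conditions follow as in \S\ref{main}. Lemma \ref{hooke} and \eqref{M0} give,
for large $s$,
\begin{equation}\label{SG}
S=\A(s)Dw+B_0(s)\dv w,\qquad G=\frac{s\mu_0Dw-S}{s\mu_0-\lambda_0}.
\end{equation}
Only the dependence on $s$ has to be examined.

\sub{7.1. Expansion at infinity.}

\begin{lemma}\label{an}
Let $\Phi$ be the minimizer of \eqref{cell} with mean zero. For large $s$,
$\Phi\in H^1(Y)$ and $R/s\in L^2(Y)$ are convergent power series in $1/s$.
\end{lemma}

\begin{proof}
Let $X$ be the space of admissible fields of mean zero. By (K), the quadratic
part of \eqref{cell} at $s=1$ is the square of an equivalent Hilbert norm on
$X$. Define $\mathcal V\ge0$ and $f_1\in X$ by
\[
(\mathcal V\phi,\psi)_X=\av{\mu_0D\phi:D\psi+\nu_0\dv\phi\dv\psi}_{Y_f},
\qquad (f_1,\psi)_X=-\mu_0\av{\xi:D\psi}_{Y_f}.
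\]
The Euler equation is $(1+(s-1)\mathcal V)\Phi=f_0+(s-1)f_1$, with $f_0$
independent of $s$. Since $f_1\perp\ker\mathcal V$, the component of $\Phi$ in
$\ker\mathcal V$ is independent of $s$. The other component is
$(\delta+\mathcal V)^{-1}(\delta f_0^\perp+f_1)$, where $\delta=1/(s-1)$. It
is analytic at $\delta=0$ if $\mathcal V$ is bounded below on
$(\ker\mathcal V)^\perp$. This bound is of the type used in \cite[\S4]{KS},
and we prove it by extension.

Let $\phi\in X$. By (K) and (E) there is $\psi\in H^1(Y)$ with $D\psi=D\phi$
in $Y_f$ and $\|\psi\|_{H^1}\le C\|D\phi\|_{L^2(Y_f)}$. If $\eta_0=\infty$,
then $\av{\dv\psi}_{Y_s}=-\av{\dv\phi}_{Y_f}=\av{\dv\phi}_{Y_s}=0$. In that
case (B) lets us change $\psi$ inside $Y_s$ so that $\dv\psi=0$ there, with a
bound of the same form. After subtraction of its mean, $\psi\in X$ and
$\phi-\psi\in\ker\mathcal V$. So
$\operatorname{dist}(\phi,\ker\mathcal V)^2\le C(\mathcal V\phi,\phi)_X$, as
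required.

Finally, $R=-k\dv\Phi$ outside $Z_\infty$. On $Z_\infty$, the multiplier $R$
is the image of $a(\xi+D\Phi)+k(\dv\Phi)I$ under a bounded linear map
independent of $s$. Since $a$ and the finite values of $k$ are affine in $s$,
the claim for $R$ follows.
\end{proof}

\sub{7.2. Homogenized equations.} A series $\sum_{n\ge0}M_ns^{-n-1}$ that
converges for large $s$ is the Laplace transform $\widehat M$ of the entire
function $M(t)=\sum M_nt^n/n!$. By Lemma \ref{an} and \eqref{SG} we can
therefore write
\begin{gather*}
\A(s)=s\A_2+\A_3+\widehat\A_4(s),\qquad B_0(s)=sB_6+B_4+\widehat B_5(s),\\
(1-m)\dv w-\tr G=(C_1+\widehat C_2(s)):Dw .
\end{gather*}
Inverting \eqref{M1} and \eqref{M2} gives \eqref{V1}, \eqref{V2} and
\eqref{B4}. The tensors $\A_2,\A_3$ are symmetric because $\A(s)$ is. Dividing
\eqref{cell} by $s$, we find
\[
\A_2\xi:\xi\ge\mu_0\av{|\xi+D\Phi(\infty)|^2}_{Y_f}.
\]
So $\A_2\ge0$, and by \eqref{rigid} it is positive definite if $E_f$ is
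connected. If $\nu_0=0$ and $p_*,\eta_0<\infty$, then $R$ is bounded as
$s\to\infty$, so $B_6=0$.

Let the pores be isolated. Choose a smooth field $\phi_\xi$, supported inside
the unit cube, that equals $-\xi y$ in the pores. If $\tr\xi=0$ we can make
it solenoidal, by cutting off a vector potential of $-\xi y$. It then competes
in \eqref{cell}, and
\[
\A(1)\xi:\xi\le\A(s)\xi:\xi\le\lambda_0\av{|\xi+D\phi_\xi|^2}_{Y_s}
\qquad(s\ge1,\ \tr\xi=0).
\]
Hence $\A_2=c\,I\otimes I$, and $\A_3$ is positive definite on trace-free
matrices. Since $(I\otimes I)Dw=I\dv w$, equation \eqref{V1} is unchanged if
we replace $(\A_2,B_6)$ by $(0,B_6+cI)$ and $(\A_3,B_4)$ by
$(\A_3+c'I\otimes I,B_4-c'I)$. We do so, with $c'$ large enough to make $\A_3$
positive definite. Lastly, by \eqref{Sigma},
\[
\xi:\bigl(\A(s)I+3B_0(s)\bigr)=\av\Sigma:I=\av{\Sigma:(I+D\phi_I)}_{Y_s}.
\]
The left side is $3s\,B_6:\xi+O(1)$. If $\eta_0<\infty$, the right side is
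bounded as $s\to\infty$, so $B_6=0$.\qed

\sect{Remarks on the original statements}\label{rem}

This section is not used in the proofs. It accounts for the differences
between \S2 and the arXiv version of \cite{M}.

\sub{8.1. Strong convergence.} In \cite{M} it is asserted without the
condition $F(0)=0$, and it can then fail. Take one isolated pore per cell, a
constant vector $F\ne0$, and
\[
\alpha_\mu=\alpha_\nu=\e^2,\qquad \alpha_\tau=\tau,\qquad
\alpha_\lambda=\alpha_\eta=\alpha_p=\lambda .
\]
First fix $\tau$ and $\lambda$. Then $B_0=\lambda C_0$, and $\tr C_0\le0$ by
comparison with $\Phi=0$ in \eqref{cell} for $\xi=I$. Eliminating the
pressures from \eqref{B1}--\eqref{B4} gives $\tau u_{tt}+\lambda Lu=F$, where
\[
Lu=-\frac1{\hat\rho}\dv\Bigl(\Bigl(\A^s_0+I\otimes I
 +\frac{C_0\otimes C_0}{m-\tr C_0}\Bigr)Du\Bigr).
\]
With the Dirichlet condition, $L$ is self-adjoint and positive, has compact
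inverse, and does not depend on $\tau,\lambda$. By Theorem \ref{T2},
\[
\lambda u^\e\to\bigl(1-\cos(t\sqrt{\lambda L/\tau})\bigr)L^{-1}F
\quad\text{strongly in }L^2(\Omega_T).
\]
As $\lambda/\tau\to\infty$ these limits oscillate ever faster and have no
strongly convergent subsequence. Now let $\tau\to0$ with $\lambda=1$, or
$\lambda\to\infty$ with $\tau=1$, sufficiently slowly as $\e\to0$. This gives
counterexamples in the settings of Theorems \ref{T2} and \ref{T3}(II).
Multiplying all parameters of the first by a slowly growing factor gives one
for Theorem \ref{T3}(III). The oscillation is present in the product of
$(1-\chi^\e)\lambda w^\e$ with an eigenfunction of $L$, so another choice of
extension would not help.

\sub{8.2. Instantaneous terms.} The terms with $C_1$ and $B_6$ in Theorem
\ref{T4} are absent from \cite{M}. To see that they are needed, let
$\eta_0=\infty$ and $p_*<\infty$. Then $\tr G=0$, and in the time variable
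\eqref{M0} and \eqref{M2} give
\[
p/p_*+m\dv w=-(1-m)\dv w,\qquad \tr S=\mu_0\dv w_t .
\]
The first right side is not a pure memory term. The second shows that a bulk
viscosity survives even for isolated pores. The scalar kernels $a_2=-a_3$ of
\cite{M} are included in our $C_2$.

\sub{8.3. Several pore components.} The proof of \cite[Lemma 5.1]{M} infers
from $\nabla_yQ=0$ that the microscopic pressure $Q$ is constant in $Y_f$.
This presumes that $Y_f$ is connected in the torus. In general, let its
components have indicators $\chi_j$ and volumes $m_j$, and let $q_j$ be the
weak limit of $\chi_j^\e q^\e$. We used connectedness only to apply (B) in
$Y_f$. Applying it in each component, we get the limit
$\sum\av{\chi_jg}q_j/m_j$ in Lemma \ref{press}. The other proofs are
unchanged, and the theorems hold after the substitutions
\[
C_0\,q/m\ \mapsto\ \sum C_{0j}\,q_j/m_j,\qquad
K\nabla q/m\ \mapsto\ \sum K_j\nabla q_j/m_j,
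\]
where $C_{0j}:\xi=-\av{\chi_j\dv\Phi_\xi}$ and $K_jb=\av{\chi_j\Psi_b}$.

The pressures $q_j/m_j$ can differ. In Theorem \ref{T3}(I) with $p_*<\infty$,
take a connected network together with one closed pore per cell. Over each
closed pore $\dv w^\e$ and $\dv u^\e$ have the same integral. So the
corresponding $q_j$ is zero, whatever the pressure in the network.

\sub{8.4. Constant factors.} In \cite{M} the coefficients of $\dv u$ and $q$
come from further cell problems. For constants $d,r$ these read
\[
\dv\bigl((1-\chi)(\lambda_0DU-\Pi I)-r\chi I\bigr)=0,\qquad
\Pi/\eta_0+d+\dv U=0\ \text{ in }Y_s .
\]
Testing this with $\Phi_\xi$, and \eqref{Sigma} with $U$, gives
$\lambda_0\av{DU}_{Y_s}=B_0d+C_0r$. So \eqref{coef} agrees with the
coefficients of \cite{M}, once the factor $\lambda_0$ is restored in
$B^s_0,B^s_1$ and the factor $1-m$ in the first term of $\A^s_0$. In Darcy's
law, the pressure in the pores is $q/m$, the cell averages are over $Y_f$,
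and $\dv D\Psi=\frac12\Delta\Psi$ for solenoidal $\Psi$. The factor $m$
before $u_t$ in \eqref{D} is also present in Theorem \ref{T3}(III).

\end{document}
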